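\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\tm}{T_{max}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\begin{document}
\title{A hidden gradient structure and the size of arrested collapse\\
in the Keller-Segel system with anisotropic signal production}
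\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Neumann problem for
\[
 \left\{\begin{array}{l}
 u_t=D\Del u-\na\cdot(u\na v),\\[1mm]
 v_t=d\Del v+\ka\na\cdot(u\na v)-v+u
 \end{array}\right.
\]
is studied in smoothly bounded domains $\Om\subset\R^n$ of arbitrary dimension. Although the classical Keller-Segel energy identity is lost when $\ka>0$, the system is shown to have a nonlocal Lyapunov functional whenever $d\ge D$. In this case every solution converges to a single equilibrium.

\smallskip\noindent
The extent of aggregation is then determined. For $n\ge2$, $\ka\le1$ and all $D,d>0$ one has $u\le C\ka^{-n/2}$ at all times. If $d\ge D$, this order is attained by the final states of all solutions with sufficiently low initial energy, both in planar domains at non-quantized supercritical mass and in radial settings with $n\ge3$. As $\ka\searrow0$, these states concentrate their entire mass. In the radial case they form one cluster with an explicit Bessel profile, whose radius does not depend on the mass.

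\smallskip\noindent
Finally, for arbitrary $D,d>0$, all solutions become spatially homogeneous if and only if $\ka D\lambda_1\ge1$, where $\lambda_1$ is the first positive Neumann eigenvalue of $-\Del$.
\end{abstract}

\section{Introduction}

Much of what is known about the Keller-Segel system (\cite{KS})
\begin{equation}\label{KS}
 u_t=D\Del u-\na\cdot(u\na v),\qquad v_t=d\Del v-v+u
\end{equation}
rests on the fact that
\begin{equation}\label{F0}
 \cF_0(u,v):=D\io u\ln u-\io uv+\frac12\io\big(d|\na v|^2+v^2\big)
\end{equation}
does not increase along solutions (\cite{NSY}). This property forces bounded solutions to converge to equilibria (\cite{FLP}). It also identifies data which lead to collapse. In planar domains, solutions of low energy are unbounded if their mass exceeds $4\pi dD$ and is not a multiple of this number (\cite{HW}). In balls of dimension $n\ge3$, radial solutions of low energy are unbounded at any mass (\cite{W10}, and \cite{W13} for blow-up in finite time).

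\medskip\noindent
{\bf Anisotropic signal production.}\quad
Janus colloids release their signal from one side only. To account for this, Liebchen, Marenduzzo, Pagonabarraga and Cates (\cite{LMPC}) derived an extension of \eqref{KS} which in the attractive case leads to the problem
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=D\Del u-\na\cdot(u\na v), & x\in\Om,\ t>0,\\[1mm]
 v_t=d\Del v+\ka\na\cdot(u\na v)-v+u,\qquad & x\in\Om,\ t>0,\\[1mm]
 \partial_\nu u=\partial_\nu v=0, & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Om.
 \end{array}\right.
\end{equation}
Here $\ka>0$ measures the anisotropy. Throughout, $\Om\subset\R^n$, $n\ge1$, is a bounded domain with smooth boundary, and
\begin{equation}\label{init}
 u_0,v_0\in W^{1,\infty}(\Om)\ \mbox{ are nonnegative, with }\ m:=\io u_0>0.
\end{equation}
The analysis of \eqref{0} was begun by Tao and Winkler for $\ka=1$ and $n\le5$. They obtained bounded classical solutions when $|D-d|$ is small (\cite{TW1}). For arbitrary $D$ and $d$ they constructed global weak solutions for which $\io e^{u^\alpha}$ stays bounded for some $\alpha>0$ (\cite{TW2}). Weak solutions of a variant with nonlinear diffusion were found by Hegenbart (\cite{Heg}), who also reports a one-dimensional boundedness result of Zhao for large $D$.

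These results say that anisotropy counteracts collapse, but they do not say what takes its place. It is not clear from them whether solutions settle down at all, whether aggregates survive, or how dense these can become. A basic difficulty, pointed out in \cite{TW2}, is that the energy identity for \eqref{F0} is lost.

\medskip\noindent
{\bf Main results.}\quad
Our first result shows that the gradient structure survives in a nonlocal form. It covers the whole range $d\ge D$, in which the signal diffuses at least as fast as the particles. With $\Del$ denoting the Neumann Laplacian, let
\begin{equation}\label{AP}
 w:=v+\ka u,\qquad A:=1-d\Del,\qquad P:=1+\ka-\ka(d-D)\Del,
\end{equation}
and for $d\ge D$ put
\begin{equation}\label{F}
 \cF_\ka(u,v):=D\io u\ln u+\frac\ka2\io u^2-\io uw+\frac12\io\big|P^{-\frac12}A^\frac12w\big|^2 .
\end{equation}
For $\ka=0$ this is \eqref{F0}. By an {\em equilibrium} we mean a nonnegative classical stationary solution of \eqref{0} with $u\not\equiv0$.

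\begin{theo}\label{T1}
Let $n\ge1$, $\ka>0$ and $d\ge D>0$, and assume \eqref{init}. Then the classical solution of \eqref{0} is global and satisfies
\begin{equation}\label{energy}
 \frac{d}{dt}\cF_\ka(u,v)=-\io u\,\big|\na(D\ln u-v)\big|^2-\io\big|P^{-\frac12}w_t\big|^2\qquad\mbox{for all }t>0.
\end{equation}
Moreover, there is an equilibrium $(u^\infty,v^\infty)$ such that
\begin{equation}\label{conv}
 u(\cdot,t)\to u^\infty\quad\mbox{and}\quad v(\cdot,t)\to v^\infty\quad\mbox{in }C^2(\bom)\qquad\mbox{as }t\to\infty.
\end{equation}
The conclusion \eqref{conv} also holds for $0<d<D$, provided that $\ka(D-d)\sup_{\Om\times(0,\infty)}u<d^2$.
\end{theo}

The compactness needed here comes from an estimate which holds for all diffusion rates and which makes the dependence on $\ka$ explicit.

\begin{theo}\label{T2}
For each $K\ge1$ there is $C=C(\Om,K)>0$ with the following property. If \eqref{init} holds and
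\begin{equation}\label{K}
 D,d\in[K^{-1},K],\qquad \ka\in(0,K],\qquad \|u_0\|_{L^\infty(\Om)}+\|v_0\|_{L^\infty(\Om)}\le K,
\end{equation}
then the classical solution of \eqref{0} is global, and
\begin{equation}\label{bound}
 \|u(\cdot,t)\|_{L^\infty(\Om)}\le C\ka^{-\frac12\max\{n,2\}}\qquad\mbox{for all }t>0.
\end{equation}
\end{theo}

In particular, the last condition in Theorem \ref{T1} is met whenever $D-d$ is small in terms of $\Om$, $K$ and $\ka$.

We next fix initial data of the kind that produce collapse in \eqref{KS}, and describe their final states for weak anisotropy. Let $j_n$ be the first positive zero of the Bessel function $J_{\frac n2-1}$, and let
\[
 \mathcal B(y):=c_n|y|^{1-\frac n2}J_{\frac n2-1}(|y|)\quad\mbox{for }|y|<j_n,\qquad \mathcal B(y):=0\quad\mbox{for }|y|\ge j_n,
\]
with $c_n$ such that $\int_{\R^n}\mathcal B=1$. For $n=3$ this means $\mathcal B(y)=\frac{\sin|y|}{4\pi^2|y|}$ for $|y|<\pi$.

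\begin{theo}\label{T3}
Let $d\ge D>0$ and $m>0$, and suppose that either
\begin{itemize}
\item[(i)] $n=2$, $m>4\pi dD$ and $m\notin4\pi dD\,\N$, or
\item[(ii)] $n\ge3$ and $\Om=B_R(0)$.
\end{itemize}
Then there is $L>0$ such that the following holds. Let $(u_0,v_0)$ satisfy \eqref{init} with mass $m$, be radial in case (ii), and fulfill $\cF_0(u_0,v_0)\le-L$; such data exist. Let $u_\ka$ be the first component of the solution of \eqref{0}, and let $u_\ka^\infty$ be its limit from \eqref{conv}. Then, with some $C>0$,
\begin{equation}\label{two}
 \frac1C\ka^{-\frac n2}\le\|u_\ka^\infty\|_{L^\infty(\Om)}\le\sup_{t>0}\|u_\ka(\cdot,t)\|_{L^\infty(\Om)}\le C\ka^{-\frac n2}\qquad\mbox{for all }\ka\in(0,1].
\end{equation}
In case (i), each sequence $\ka_j\searrow0$ has a subsequence along which $u_\ka^\infty$ converges weakly-$\star$ in $(C^0(\bom))^\star$ to a finite sum $\sum_im_i\del_{x_i}$. Here $\sum_im_i=m$, with $m_i\ge8\pi dD$ if $x_i\in\Om$ and $m_i\ge4\pi dD$ if $x_i\in\pO$. In case (ii),
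\begin{equation}\label{profile}
 \sup_{x\in\Om}\Big|(\ka D)^\frac n2u_\ka^\infty(x)-m\,\mathcal B\Big(\frac{x}{\sqrt{\ka D}}\Big)\Big|\to0\qquad\mbox{as }\ka\searrow0.
\end{equation}
\end{theo}

Thus the exponent in \eqref{bound} is optimal for every $n\ge2$. In case (ii), asymptotically the whole population ends up in a cluster of radius $j_n\sqrt{\ka D}$, whatever its mass. The same length $\sqrt{\ka D}$ decides whether aggregates can persist at all. Let $\lambda_1$ be the first positive Neumann eigenvalue of $-\Del$ in $\Om$.

\begin{theo}\label{T4}
Let $n\ge1$, and let $D,d,\ka>0$ be arbitrary. If $\ka D\lambda_1\ge1$, then for all data as in \eqref{init}, both $u(\cdot,t)$ and $v(\cdot,t)$ converge to $\frac m{|\Om|}$ in $C^2(\bom)$ at an exponential rate. If $\ka D\lambda_1<1$, then there is a nonconstant equilibrium of mass $m$ whenever
\begin{equation}\label{unst}
 \frac m{|\Om|}>\frac{D(1+d\lambda_1)}{1-\ka D\lambda_1}.
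\end{equation}
\end{theo}

Condition \eqref{unst} is the criterion for linear instability computed in \cite{LMPC}. The point of Theorem \ref{T4} is its first part, which requires no smallness of the data.

Two questions are not settled here. We do not know whether \eqref{conv} always holds when $d<D$ and $\ka D\lambda_1<1$, and we do not describe nonradial final states for $n\ge3$.

\medskip\noindent
{\bf Ideas and their origins.}\quad
The variable $w$ is taken from \cite{TW1,TW2}. The observation behind \eqref{energy} is that its equation can be written as $w_t+Aw=Pu$, and that it should be tested by $P^{-1}w_t$. The step from there to \eqref{conv} follows Simon's method (\cite{Simon,Jen}), which was applied to \eqref{KS} in \cite{FLP}.

For Theorem \ref{T2} we use a truncation of $w+(d-D)\ln u$. The gradient of this function with respect to $(u,v)$ is a left eigenvector of the diffusion matrix, as in the theory of invariant regions (\cite{CCS}). If $d\le D$, this gives a subsolution. If $d>D$, it gives a supersolution, which shows that dense regions contain no holes. In such regions the signal equation has a bounded ellipticity ratio, and this turns the lower bound for $u$ into an upper bound.

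The study of equilibria adapts arguments from \cite{BM,SS,HW,W10}. Bessel profiles are known as steady states of Keller-Segel systems with purely quadratic diffusion (\cite{CKW}). A different regularization of \eqref{KS}, by a multiple of $\Del u$ in the signal equation, was proposed in \cite{HJ}, and the size of its aggregates was examined numerically in \cite{JLW}.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm in $L^p(\Om)$ and $\langle\cdot,\cdot\rangle$ for the inner product in $L^2(\Om)$, and we set
\[
 \del:=d-D,\qquad a:=d+\ka u .
\]
In Section 2 and up to Lemma \ref{Lsup} we assume \eqref{K}. There, $C$ and $c$ are positive constants which depend only on $\Om$ and $K$.

\subsection{Local solutions}

The diffusion matrix of \eqref{0} is triangular with positive diagonal. Amann's theory (\cite[Sections 14 and 15]{Amann}) and the maximum principle therefore give the following, as in \cite{TW1}.

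\begin{lem}\label{Lloc}
Let $p>n$, $p\ge2$. There are $\tm\in(0,\infty]$ and a unique maximal classical solution of \eqref{0} with $u,v\in C^0([0,\tm);W^{1,p}(\Om))\cap C^\infty(\bom\times(0,\tm))$. If $\tm<\infty$, then $(u,v)$ is unbounded in $(W^{1,p}(\Om))^2$. For $t\in(0,\tm)$ both components are positive, and
\begin{equation}\label{mass}
 \io u(\cdot,t)=m,\qquad \|v(\cdot,t)\|_\infty\le\|v_0\|_\infty+\sup_{s<t}\|u(\cdot,s)\|_\infty .
\end{equation}
\end{lem}

The signal equation and the equation for $w$ will be used in the forms
\begin{equation}\label{w}
 v_t=\na\cdot(a\na v)-v+u,\qquad w_t=D\Del w+\del\Del v-v+u=-Aw+Pu .
\end{equation}

\subsection{Tools from linear parabolic theory}

The Neumann heat kernel $\Gamma$ of $\Om$ satisfies, for $0<t\le K^2$,
\begin{equation}\label{HK}
 \Gamma(t,x,y)\ge ct^{-\frac n2}e^{-C\frac{|x-y|^2}t},\qquad
 \big(\Gamma+\sqrt t\,|\na_x\Gamma|+t|\partial_t\Gamma|\big)(t,x,y)\le Ct^{-\frac n2}e^{-c\frac{|x-y|^2}t}
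\end{equation}
(\cite{CK,EI}). This implies the usual $L^p$-$L^\infty$ estimates for $e^{t\Del}$, $\na e^{t\Del}$ and $\Del e^{t\Del}$.

For $x_0\in\bom$, $t_0\in\R$ and $r\in(0,1]$ let $Q_r:=(B_r(x_0)\cap\Om)\times(t_0-r^2,t_0]$. We need two estimates from the De Giorgi-Nash-Moser theory, both under the Neumann condition on $B_r(x_0)\cap\pO$ (\cite[Chapter VI]{Lie}, \cite{LSU}). If $z\ge0$ is continuous and satisfies $z_t\le D\Del z+f$ weakly in $Q_r$, then
\begin{equation}\label{MV}
 z^2(x_0,t_0)\le Cr^{-n-2}\iint_{Q_r}z^2+Cr^4\sup_{Q_r}f^2 .
\end{equation}
If $z_t=\na\cdot(\tilde a\na z)+f$ in $Q_r$ with $\frac12\le\tilde a\le K+1$, then with some $\alpha=\alpha(\Om,K)\in(0,1)$,
\begin{equation}\label{DGN}
 |z(x,t_0)-z(x_0,t_0)|\le C\Big(\frac{|x-x_0|}r\Big)^\alpha\sup_{Q_r}\big(|z|+r^2|f|\big)\qquad\mbox{for }x\in B_r(x_0)\cap\Om .
\end{equation}

We also need cut-off functions which respect the boundary condition. For $0<r''<r'\le1$ there is a smooth $\zeta:\bom\times(-\infty,t_0]\to[0,1]$ such that
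\begin{equation}\label{cut}
 \zeta=1\mbox{ in }Q_{r''},\quad {\rm supp}\,\zeta\subset\overline{Q_{r'}},\quad \partial_\nu\zeta=0\mbox{ on }\pO,\quad
 |\zeta_t|+|\na\zeta|^2+|\Del\zeta|\le\frac C{(r'-r'')^2}.
\end{equation}
To see this, take a standard cut-off whose transition lies in the middle third of the gap, and compose it with $x\mapsto x-\beta(\varrho(x)/l)\varrho(x)\na\varrho(x)$. Here $\varrho:={\rm dist}(\cdot,\pO)$, $l:=c(r'-r'')$ with small $c$, and $\beta\in C_0^\infty([0,1);[0,1])$ equals $1$ near $0$. Close to $\pO$ this map is the projection onto $\pO$.

The next estimate, due to Nash (\cite{Nash}), uses no upper bound for $a$.

\begin{lem}\label{Lnash}
Let $t\in(0,\tm)$, and let $\vp$ solve $-\vp_s=\na\cdot(a\na\vp)$ in $\Om\times(0,t)$ with $\partial_\nu\vp=0$, where $\vp(\cdot,t)\in C_0^\infty(\Om)$ is nonnegative with integral $1$. Then $\vp\ge0$, $\io\vp\equiv1$ and
\begin{equation}\label{nash}
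 \|\vp(\cdot,t-\sigma)\|_\infty\le C\big(1+\sigma^{-\frac n2}\big)\qquad\mbox{for all }\sigma\in(0,t).
\end{equation}
\end{lem}
\begin{proof}
The evolution in $\sigma=t-s$ preserves sign and mass, and $\frac d{d\sigma}\|\vp\|_2^2\le-2d\|\na\vp\|_2^2$. By Nash's inequality, its norm from $L^1$ to $L^2$ over any time interval of length $\sigma$ is at most $C(1+\sigma^{-n/4})$. The adjoint evolution is of the same type, so the same bound holds from $L^2$ to $L^\infty$. Composing the two gives \eqref{nash}.
\end{proof}

\section{Bounding the density in terms of $\ka$. Proof of Theorem \ref{T2}}

Let $M:=\max\{1,\ka^{1-n/2}\}$. Our goal is to show that $\ka u\le CM$.

\subsection{The oscillation of the signal at the scale $\sqrt\ka$}

We first show that the local oscillation of $v$ is sublinear in the maximum of $\ka u$. For $n=2$ a bound on $v$ itself would cost a logarithm of $\ka$, so this case needs a separate argument.

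\begin{lem}\label{Lv}
Let $t_0\in(0,\tm)$ and $N\ge M$ be such that $\ka u\le N$ in $\Om\times(0,t_0]$, and let $x_0\in\bom$. Then there is $v_*\in\R$ such that
\begin{equation}\label{osc}
 |v(x,t)-v_*|\le CN\Big(\frac MN\Big)^\frac1{2n}\Big(1+\frac{|x-x_0|}{\sqrt\ka}\Big)\qquad\mbox{for }x\in\bom,\ t\in[(t_0-\ka)_+,t_0].
\end{equation}
\end{lem}
\begin{proof}
Let $t\in(0,t_0]$, and let $\vp$ be as in Lemma \ref{Lnash}. Since $\frac d{ds}\io e^sv\vp=e^s\io u\vp$ and $\vp(\cdot,t)$ is arbitrary,
\[
 \|v(\cdot,t)\|_\infty\le K+\int_0^\infty e^{-\sigma}\min\Big\{\frac N\ka,\,C(1+\sigma^{-\frac n2})\Big\}d\sigma .
\]
The right-hand side is at most $C$ if $n=1$, and at most $C+C(N/\ka)^{1-2/n}\le CN(M/N)^{2/n}$ if $n\ge3$. In these cases we take $v_*=0$.

Now let $n=2$, so that $M=1$. For $\rho:=\ka u$ we have $\|\rho\|_1\le C\ka$ and $\|\rho\|_2\le C\sqrt{\ka N}$ on $[0,t_0]$. Put $\psi(t):=\int_0^te^{-(t-s)A}u(s)ds$. Then $\|\psi\|_1\le m$ and
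\[
 \|\na\psi\|_\infty\le C\int_0^\infty e^{-\sigma}\min\Big\{(1+\sigma^{-\frac12})\frac N\ka,\,1+\sigma^{-\frac32}\Big\}d\sigma\le C\sqrt{N/\ka}\qquad\mbox{on }[0,t_0].
\]
For $t\in[(t_0-\ka)_+,t_0]$, Duhamel's formula on $(t,t_0)$ gives
\[
 \|\psi(t_0)-\psi(t)\|_\infty\le C\sqrt\ka\,\Big(\|\psi(t)\|_{W^{1,\infty}(\Om)}+\sup_{s\le t_0}\|u(s)\|_2\Big)\le C\sqrt N .
\]
With $v_*:=\psi(x_0,t_0)$, it therefore suffices to prove that $y:=v-\psi$ satisfies $\|y(t)\|_\infty\le CN^{3/4}$ for $t\le t_0$.

From $y_t=\na\cdot(a\na y)-y+\na\cdot(\rho\na\psi)$ we obtain
\begin{equation}\label{dual}
 \Big|\io y(t)\vp(t)\Big|\le\Big|\io y(s)\vp(s)\Big|+C\sqrt{N/\ka}\int_s^t\io\rho|\na\vp|\qquad\mbox{for }0<s<t.
\end{equation}
Let $\sigma\le\min\{3\ka,t\}$. Testing the equation for $\vp$ by $\vp^{1/2}$ and using \eqref{nash}, we find
\[
 \int_{t-\sigma}^{t-\frac\sigma2}\io a\vp^{-\frac12}|\na\vp|^2\le\frac43\io\vp^\frac32\Big(\cdot,t-\frac\sigma2\Big)\le C\sigma^{-\frac12}.
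\]
Since $\rho\le a$ and $\io\rho\vp^{1/2}\le\|\rho\|_2$, the Cauchy-Schwarz inequality yields
$\int_{t-\sigma}^{t-\sigma/2}\io\rho|\na\vp|\le C(\sigma\ka N)^{1/4}$.
Summing over dyadic $\sigma$, we see that the last term in \eqref{dual} is at most $CN^{3/4}$ if $t-s\le3\ka$. For $t\le3\ka$ we conclude by letting $s\searrow0$.

For $t>3\ka$ we use that $y+\rho=w-\psi$ solves $(\partial_t+A)(y+\rho)=(1-\del\Del)\rho$, by \eqref{w}. For $s\in[t-2\ka,t-\ka]$ we can hence write $y+\rho=y_1+y_2$, where
\[
 y_2(s):=\int_{t-3\ka}^se^{-(s-s')A}(1-\del\Del)\rho(s')ds',\qquad
 \|y_1(s)\|_\infty\le C+C\ka\int_\ka^\infty e^{-\sigma}(1+\sigma^{-2})d\sigma\le C .
\]
An eigenfunction expansion and Young's convolution inequality give
$\int_{t-3\ka}^t\|y_2\|_2^2\le C\int_{t-3\ka}^t\|\rho\|_2^2\le C\ka^2N$.
So $\|(y_2-\rho)(s)\|_2\le C\sqrt{\ka N}$ for some $s\in[t-2\ka,t-\ka]$. At this time $\|\vp(s)\|_2\le C\ka^{-1/2}$, and thus $|\io y(s)\vp(s)|\le C\sqrt N$. By \eqref{dual} the proof is complete.
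\end{proof}

\subsection{Normalization near a large maximum}

Fix $T<\tm$, and let $N:=\max_{\bom\times[0,T]}\ka u$ be attained at $(x_0,t_0)$. Let $\eps\in(0,\frac1K)$, and suppose that
\begin{equation}\label{large}
 N\ge\Lambda M,
\end{equation}
where $\Lambda=\Lambda(\eps,\Om,K)>K^2$ is large. Then $t_0>0$. With $v_*$ from Lemma \ref{Lv} we set
\[
 U:=\frac{\ka u}N,\qquad V:=\frac{v-v_*}N,\qquad W:=U+V,\qquad g:=\frac{u-v}N,\qquad\tau:=\frac{\eps\ka}2 .
\]
Then $a=d+NU$ and
\begin{equation}\label{UVW}
 U_t=D\Del U-N\na\cdot(U\na V),\qquad V_t=\na\cdot(a\na V)+g,\qquad W_t=D\Del W+\del\Del V+g .
\end{equation}
By \eqref{mass} and Lemma \ref{Lv}, we can fix $\Lambda$ so large that $N\ge\frac1\eps$ and
\begin{align}
 &0\le U\le1=U(x_0,t_0),\quad U(\cdot,0)\le\eps,\quad \io U\le\eps\tau^\frac n2,\quad|g|\le\frac\eps\tau &&\mbox{for }t\in[0,t_0],\label{N1}\\
 &|V(x,t)|\le\eps\Big(1+\frac{|x-x_0|}{\sqrt\tau}\Big) &&\mbox{for }t\in[(t_0-\tau)_+,t_0].\label{N2}
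\end{align}
We will show that this is impossible for small $\eps$. All smallness conditions on $\eps$ depend only on $\Om$ and $K$.

Fix a smooth $\chi:[0,1]\to[0,1]$ with $\chi=0$ on $[0,\frac18]$ and $\chi=1$ on $[\frac14,1]$, and define
\[
 h(\xi):=\int_0^\xi\frac{\chi(s)}sds,\qquad Z:=W+\frac\del Nh(U),\qquad\gamma:=1+\frac{4|\del|}D .
\]
For small $\eps$,
\begin{equation}\label{close}
 |V|\le2\eps,\qquad|W-U|\le\tfrac1{32},\qquad|Z-U|\le\tfrac1{32}\qquad\mbox{in }Q_{\sqrt\tau}\cap\{t\ge0\}.
\end{equation}
The purpose of $Z$ is to remove the second derivatives of $V$ wherever $U\ge\frac14$.

\begin{lem}\label{LZ}
For $0<t\le t_0$ we have
\begin{equation}\label{Z}
 Z_t=D\Del Z+\del\na\cdot\big((1-\chi(U))\na V\big)+\del q+g,\qquad q:=h''(U)\na U\cdot\Big(U\na V-\frac DN\na U\Big),
\end{equation}
and
\begin{equation}\label{q}
 q\ge\tfrac12|\na U|^2-2|\na Z|^2\qquad\mbox{in }\{U\ge\tfrac14\}.
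\end{equation}
\end{lem}
\begin{proof}
As $Uh'(U)=\chi(U)$, \eqref{UVW} gives $\partial_th(U)=D\Del h(U)-N\na\cdot(\chi(U)\na V)+Nq$, and \eqref{Z} follows. In $\{U\ge\frac14\}$ we have $h''(U)=-U^{-2}$ and $U\na V=U\na Z-(U+\frac\del N)\na U$. Since $\del+D=d$,
\[
 q=\frac{U+d/N}{U^2}|\na U|^2-\frac1U\na U\cdot\na Z\ge\frac1{2U}\big(|\na U|^2-|\na Z|^2\big),
\]
which implies \eqref{q}.
\end{proof}

\subsection{Dense regions contain no holes}

For $\del>0$, the sign in \eqref{q} leads to a pointwise lower bound. It is essential that the constants do not depend on $N$.

\begin{lem}\label{Lholes}
Let $\del>0$. There is $\beta_0=\beta_0(\Om,K)>0$ such that the following holds for small $\eps$. If $r^2<\min\{\tau,t_0\}$ and $|\{U<\frac78\}\cap Q_r|\le\beta_0r^{n+2}$, then $U\ge\frac12$ in $Q_{r/2}$.
\end{lem}
\begin{proof}
Let $k\in[\frac58,\frac34]$ and $\frac r2\le r''<r'\le r$. Take $\zeta$ from \eqref{cut}, and put
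\[
 \cR:=(r'-r'')^{-2}\,\big|\{Z<k\}\cap Q_{r'}\big| .
\]
Let $\Psi\in C^{1,1}(\R)$ vanish on $[k,\infty)$, with $\Psi''(\xi)=e^{\gamma(k-\xi)}$ on $(\frac1{16},k)$ and $\Psi''=0$ on $(-\infty,\frac1{16})$. Then $\Psi\ge0\ge\Psi'$, and
\begin{equation}\label{Psi}
 \Psi''\ge1\quad\mbox{and}\quad k-\xi\le|\Psi'(\xi)|\le\gamma^{-1}\Psi''(\xi)\qquad\mbox{on }(\tfrac1{16},k).
\end{equation}
Within $Q_r$ we consider the sets
\[
 S_0:=\{\tfrac1{16}<Z<k\},\qquad S_1:=\{\tfrac1{32}\le U<\tfrac14\},\qquad S_2:=\{\tfrac14\le U\le\tfrac12\}.
\]
By \eqref{close}, $\{\frac18\le U\le\frac12\}\subset S_0$ and $|\Psi'(Z)|\ge\frac3{32}$ in $S_2$. We claim that
\begin{equation}\label{cacc}
 I:=\sup_t\io\Psi(Z)\zeta^2+\iint_{S_0}|\na Z|^2\zeta^2+\del\iint_{S_2}|\na U|^2\zeta^2\le C\cR .
\end{equation}

{\em Step 1: Testing the equation for $Z$.} We multiply \eqref{Z} by $\Psi'(Z)\zeta^2$ and use $\partial_\nu\zeta=0$ to get
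\begin{align*}
 \frac d{dt}\io\Psi\zeta^2&+D\io\Psi''|\na Z|^2\zeta^2+\del\io|\Psi'|q\zeta^2
 =\io\Psi\,(\partial_t+D\Del)\zeta^2+\io\Psi'g\zeta^2\\
 &-\del\io(1-\chi)\Psi''\,\na V\cdot\na Z\,\zeta^2+\del\io V\,\na\cdot\big((1-\chi)\Psi'\na\zeta^2\big).
\end{align*}
In $\{U\ge\frac14\}$, \eqref{q}, \eqref{Psi} and the choice of $\gamma$ give
\[
 \del|\Psi'|q\ge\frac\del2|\Psi'||\na U|^2-\frac D2\Psi''|\na Z|^2 .
\]
In $\{U<\frac14\}$, the functions $q$, $\chi'(U)$ and $(1-\chi(U))\Psi''(Z)$ vanish outside $S_0\cap S_1$. Moreover $|\na U|\le|\na Z|+|\na V|$, because $\na Z-\na V=(1+\frac\del Nh'(U))\na U$ and $\del h'\ge0$. Recall also that $\frac1N\le\eps$ and $|g|\le r^{-2}$. After integration in time, the right-hand side and the contribution of $q$ from $\{U<\frac14\}$ are therefore bounded in modulus by
\[
 C\cR+C\del\iint_{S_0\cap S_1}\big(|\na Z|+|\na V|\big)\zeta\cdot\big(|\na V|\zeta+|\na\zeta|+\eps|\na Z|\zeta\big).
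\]
For small $\eps$, Young's inequality yields
\begin{equation}\label{st1}
 I\le C\del\iint_{S_1}|\na V|^2\zeta^2+C\cR .
\end{equation}

{\em Step 2: Testing the equation for $V$.} Fix a smooth $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,\frac5{16}]$ and $\eta=0$ on $[\frac7{16},\infty)$, and evaluate it at $W$. By \eqref{close}, $\eta=1$ in $S_1$, $\eta=0$ outside $\{Z<k\}$, and the derivatives of $\eta$ vanish outside $S_2$. From \eqref{UVW},
\begin{align*}
 \frac d{dt}\io V^2\eta^2\zeta^2={}&-2\io a\na V\cdot\na(V\eta^2\zeta^2)-\io(D\na W+\del\na V)\cdot\na\big(V^2(\eta^2)'\zeta^2\big)\\
 &+\io\big(2V\eta^2+V^2(\eta^2)'\big)g\zeta^2+\io V^2\eta^2\partial_t\zeta^2 .
\end{align*}
The first term on the right is at most $-\io a|\na V|^2\eta^2\zeta^2+4\io aV^2|\na(\eta\zeta)|^2$. The integrand of the second vanishes outside $S_2$ and contains a factor $V$. We have $a\le CN$ everywhere, $a\ge\frac N{32}$ in $S_1$, and $|V|\le2\eps$. Integrating in time and dividing by $N$, we find
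\[
 \iint_{S_1}|\na V|^2\zeta^2\le C\eps\iint_{S_2}\big(|\na W|^2+|\na V|^2\big)\zeta^2+C\cR .
\]
Since $|\na W|+|\na V|\le C(|\na Z|+|\na U|)$ and $\del\le K$, \eqref{st1} becomes $I\le C\eps I+C\cR$. This proves \eqref{cacc} for small $\eps$.

{\em Step 3: Iteration.} Let $z:=\min\{(k-Z)_+,\frac12\}\,\zeta$. As $k-\frac12>\frac1{16}$, we have $z^2\le2\Psi(Z)\zeta^2$, and \eqref{cacc} gives $\sup_t\io z^2+\iint(|\na z|^2+z^2)\le C\cR$. By the Gagliardo-Nirenberg inequality,
\[
 \iint z^{2+\frac4n}\le C\cR^{1+\frac2n}.
\]
Let $k_j:=\frac58+2^{-j-3}$, $r_j:=(1+2^{-j})\frac r2$ and $Y_j:=r^{-n-2}|\{Z<k_j\}\cap Q_{r_j}|$ for $j\ge0$. Choosing $(k,r',r'')=(k_j,r_j,r_{j+1})$, we obtain $Y_{j+1}\le C^{j+1}Y_j^{1+2/n}$. By \eqref{close}, $Y_0\le\beta_0$. Hence $Y_j\to0$ if $\beta_0$ is small. So $Z\ge\frac58$, and therefore $U\ge\frac12$, in $Q_{r/2}$.
\end{proof}

\subsection{Excluding a large maximum. Conclusion}

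\begin{lem}\label{Lsup}
We have $\ka u\le CM$ in $\Om\times(0,\tm)$.
\end{lem}
\begin{proof}
It suffices to derive a contradiction from \eqref{large} for one small $\eps=\eps(\Om,K)$.

{\em The case $\del\le0$.} Consider $z:=(e^{\gamma(Z-1/2)}-1)_+$ in $Q_{\sqrt\tau}\cap\{t\ge0\}$. If $t_0\le\tau$, then $z$ vanishes near $t=0$, and we extend it by zero to negative times. Where $Z>\frac13$ we have $U>\frac14$, so that Lemma \ref{LZ} gives $Z_t\le D\Del Z+2|\del||\na Z|^2+g$ there. As $D\gamma\ge2|\del|$, it follows that $z_t\le D\Del z+C|g|$ weakly in $Q_{\sqrt\tau}$. Since $z^2\le CU$ for $t\ge0$, \eqref{MV} and \eqref{N1} imply $z^2(x_0,t_0)\le C\eps$. But $z(x_0,t_0)\ge e^{1/4}-1$, which is a contradiction for small $\eps$.

{\em The case $\del>0$.} Let $s_1:=\min\{\tau,t_0\}$ and
\[
 \phi(s):=\io\Gamma(Ds,x_0,y)\,W(y,t_0-s)\,dy\quad\mbox{for }s\in(0,s_1],\qquad\phi(0):=W(x_0,t_0).
\]
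This function is continuous. By \eqref{HK} and \eqref{N2}, the contribution of $V$ to $\phi$ is at most $C\eps$ in modulus. Hence \eqref{N1} gives $\phi(0)\ge1-\eps$ and $\phi(s_1)\le C\eps$. For the latter we use the mass bound if $s_1=\tau$, and the initial bound if $s_1=t_0$.

Let $\beta=\beta(\Om,K)\in(0,\frac12)$ be chosen below, and let $\eps$ be small compared with $\beta$. Then there is a smallest $r\in(0,\sqrt{s_1})$ with $\phi(r^2)=1-\beta$, and
\[
 \io\Gamma(Ds,x_0,y)\,\big(1-U(y,t_0-s)\big)dy\le2\beta\qquad\mbox{for all }s\in(0,r^2].
\]
The integrand is nonnegative. Given $\sigma\in(0,1)$, we apply the lower bound in \eqref{HK} for $s\in[\sigma r^2,r^2]$ and get
\[
 \big|\{U<\tfrac78\}\cap Q_r\big|\le\big(\sigma|B_1|+C(\sigma)\beta\big)r^{n+2}.
\]
We fix first $\sigma$ and then $\beta$ so that the bracket is at most $\beta_0$. Lemma \ref{Lholes} now shows that $\frac12\le\frac aN\le K+1$ in $Q_{r/2}$.

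For $t\in[t_0-\frac{r^2}8,t_0]$, the function $(x,t')\mapsto V(x,t+\frac{t'-t_0}N)$ solves an equation in $Q_{r/2}$ with coefficient $\frac aN$ and source $\frac gN$. Since $N\ge2$, it only involves values from $Q_{r/2}$. We apply \eqref{DGN} to it, and use \eqref{N2} when $|x-x_0|\ge\frac r2$ or $t<t_0-\frac{r^2}8$. This gives
\[
 |V(x,t)-V(x_0,t)|\le C\eps\Big\{\Big(\frac{|x-x_0|}r\Big)^\alpha+\frac{|x-x_0|}r\Big\}\qquad\mbox{for }x\in\Om,\ t\in[t_0-r^2,t_0].
\]
By \eqref{UVW} and the identity $\Del_y\Gamma=\partial_t\Gamma$,
\[
 \phi'(s)=-\del\io(\partial_t\Gamma)(Ds,x_0,y)\big(V(y,t_0-s)-V(x_0,t_0-s)\big)dy-\io\Gamma(Ds,x_0,y)g(y,t_0-s)dy .
\]
Thus \eqref{HK} yields $|\phi'(s)|\le C\eps r^{-\alpha}s^{\frac\alpha2-1}+\frac\eps\tau$ on $(0,r^2)$. Consequently $\beta-\eps\le\phi(0)-\phi(r^2)\le C\eps$, which is false for small $\eps$.
\end{proof}

From now on, constants may depend on all parameters and on the solution, unless stated otherwise. Higher regularity follows from scalar theory.

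\begin{lem}\label{Lreg}
We have $\tm=\infty$, and for some $\theta\in(0,1)$ the functions $u(\cdot,t)$ and $v(\cdot,t)$, $t\ge1$, are bounded in $C^{2+\theta}(\bom)$.
\end{lem}
\begin{proof}
By Lemma \ref{Lsup} and \eqref{mass}, $u$, $v$ and $a$ are bounded. As $v_0$ is Lipschitz, the De Giorgi-Nash theorem shows that $v$ is uniformly H\"older continuous in $\bom\times[0,\tm)$, say with spatial exponent $\theta$. By \eqref{HK} and the semigroup property, $f(\sigma):=\Del e^{\sigma\Del}v(\cdot,s)$ then satisfies
\[
 \|f(\sigma)\|_\infty+\sqrt\sigma\,\|\na f(\sigma)\|_\infty+\sigma\|f'(\sigma)\|_\infty\le C\sigma^{\frac\theta2-1}\qquad\mbox{for }\sigma\le1,
\]
uniformly in $s$. Inserting this into
\[
 w(t)=e^{t(D\Del-1)}w(0)+\int_0^te^{(t-s)(D\Del-1)}\big(\del\Del v+(1+\ka)u\big)(s)ds
\]
shows that $w$ is uniformly H\"older continuous. The same then holds for $u$ and $a$.

Away from $t=0$, the gradient estimate for conormal problems with H\"older coefficients (\cite{Lie87}) gives a uniform H\"older bound for $\na v$. The flux $u\na v$ is then H\"older continuous, so the same estimate applies to $\na u$. Schauder estimates (\cite{LSU}), used first for $v$ and then for $u$, give uniform $C^{2+\theta}$ bounds with a possibly smaller $\theta$. By Lemma \ref{Lloc}, $\tm=\infty$.
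\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Combine Lemmata \ref{Lsup} and \ref{Lreg}, and note that $M/\ka\le C(\Om,K)\,\ka^{-\frac12\max\{n,2\}}$ for $\ka\le K$.
\end{proof}

\section{A nonlocal Lyapunov functional. Proof of Theorem \ref{T1}}

\subsection{The energy identity}

For $\ka\ge0$ let
\begin{equation}\label{J}
 b:=1+\frac{\ka D}d,\qquad H(\xi):=D\xi\ln\xi+\frac{\ka D}{2d}\xi^2,\qquad\cJ_\ka(u):=\io H(u)-\frac b2\langle u,A^{-1}u\rangle .
\end{equation}
Since $P=\frac{\ka\del}dA+b$, the operator $A^{-1}P=\frac{\ka\del}d+bA^{-1}$ is bounded in $L^2(\Om)$, and
\begin{equation}\label{J2}
 \cJ_\ka(u)=D\io u\ln u+\frac\ka2\io u^2-\frac12\langle u,A^{-1}Pu\rangle .
\end{equation}
To treat both signs of $\del$, we introduce the positive operator $\tilde P:=1+\ka-\ka|\del|\Del$. Along the solution we put
\[
 \mu:=D\ln u-v,\qquad y:=w-A^{-1}Pu=-A^{-1}w_t,
\]
\[
 \cE:=\cJ_\ka(u)+\frac12\langle y,\tilde P^{-1}Ay\rangle,\qquad\cD:=\io u|\na\mu|^2+\langle Ay,\tilde P^{-1}Ay\rangle .
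\]

\begin{lem}\label{Len}
If $d\ge D$, then $\cE=\cF_\ka(u,v)$, and \eqref{energy} holds. For arbitrary $D,d>0$,
\begin{equation}\label{Ein}
 \cE'\le-\Big(1-\frac1d\sqrt{\ka(D-d)_+\|u\|_\infty}\Big)\cD\qquad\mbox{for all }t>0 .
\end{equation}
\end{lem}
\begin{proof}
We have $u_t=\na\cdot(u\na\mu)$ and $y_t=-Ay-A^{-1}Pu_t$. Moreover,
\begin{equation}\label{grad}
 H'(u)-bA^{-1}u=D+D\ln u+\ka u-A^{-1}Pu=D+\mu+y .
\end{equation}
All the operators are self-adjoint functions of $\Del$ and thus commute. Therefore
\begin{equation}\label{Eid}
 \cE'=\langle u_t,\mu+y\rangle-\langle Ay,\tilde P^{-1}Ay\rangle-\langle u_t,P\tilde P^{-1}y\rangle
 =-\cD+\big\langle u_t,(\tilde P-P)\tilde P^{-1}y\big\rangle .
\end{equation}
If $d\ge D$, then $\tilde P=P$ and the last term vanishes. In this case
\[
 \langle y,P^{-1}Ay\rangle=\langle w,P^{-1}Aw\rangle-2\langle u,w\rangle+\langle u,A^{-1}Pu\rangle,
\]
so that $\cE=\cF_\ka(u,v)$ by \eqref{J2}. As $Ay=-w_t$, this proves \eqref{energy}.

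If $d<D$, then $\tilde P-P=-2\ka|\del|\Del$. On the eigenspace of $-\Del$ with eigenvalue $\lambda$ we have $\ka|\del|\lambda\le\tilde P$ and $d\lambda\le A$. Hence
\[
 \big\|\na(\tilde P-P)\tilde P^{-1}y\big\|_2^2\le\frac{4\ka|\del|}{d^2}\langle Ay,\tilde P^{-1}Ay\rangle .
\]
After an integration by parts, the last term in \eqref{Eid} is thus at most $\frac1d\sqrt{\ka|\del|\|u\|_\infty}\,\cD$.
\end{proof}

\subsection{A \L ojasiewicz-Simon inequality. Convergence}

The functional $\cJ_\ka$ is of order zero, which makes Simon's reduction short. Let $\hat f$ denote $f$ minus its mean value over $\Om$. Let $X$ and $X_2$ be the subspaces of $C^0(\bom)$ and $L^2(\Om)$ formed by the functions with mean zero. For positive $u\in C^0(\bom)$, let $\cM(u)\in X$ be $H'(u)-bA^{-1}u$ minus its mean value.

\begin{lem}\label{LLS}
Let $u_*\in C^0(\bom)$ be positive with $\cM(u_*)=0$. Then there are $\vartheta\in(0,\frac12]$, $\sigma>0$ and $C>0$ such that
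\[
 |\cJ_\ka(u)-\cJ_\ka(u_*)|^{1-\vartheta}\le C\|\cM(u)\|_2\qquad\mbox{for all }u\in u_*+X\mbox{ with }\|u-u_*\|_\infty\le\sigma .
\]
\end{lem}
\begin{proof}
The maps $\phi\mapsto\cJ_\ka(u_*+\phi)$ and $\phi\mapsto\cM(u_*+\phi)$ are analytic near $0$ in $X$, and the second is the $L^2$ gradient of the first. Its derivative $\mathcal L$ at $0$ is the sum of $\phi\mapsto\widehat{H''(u_*)\phi}$ and $-bA^{-1}$. Both in $X$ and in $X_2$, the first summand is an isomorphism and the second is compact. Also, $\mathcal L$ is self-adjoint in $X_2$, and its kernel lies in $X$ by elliptic regularity. Let $\pi$ be the orthogonal projection onto this finite-dimensional kernel. By the Fredholm alternative, $\mathcal L+\pi$ is invertible in both spaces.

So $\mathcal N(\phi):=\cM(u_*+\phi)+\pi\phi$ has an analytic inverse near $0$ in $X$. Its derivative, as an operator in $X_2$, depends continuously on $\phi\in X$. On a small ball in $X$, the map $\mathcal N$ is therefore bi-Lipschitz, and $\cM(u_*+\cdot)$ is Lipschitz, with respect to $\|\cdot\|_2$.

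The function $f(\xi):=\cJ_\ka(u_*+\mathcal N^{-1}(\xi))$ is analytic near $0$ in $\ker\mathcal L$. By \L ojasiewicz's inequality, $|f(\xi)-f(0)|^{1-\vartheta}\le C|\na f(\xi)|$ near $0$ for some $\vartheta\in(0,\frac12]$. Given $u=u_*+\phi$ with small $\phi\in X$, put $\xi:=\pi\phi$ and $\tilde u:=u_*+\mathcal N^{-1}(\xi)$. Since $\mathcal N(\phi)-\xi=\cM(u)$, we have $\|u-\tilde u\|_2\le C\|\cM(u)\|_2$. Hence $\|\cM\|_2\le C\|\cM(u)\|_2$ on the segment from $u$ to $\tilde u$. This gives
\[
 |\cJ_\ka(u)-f(\xi)|\le C\|\cM(u)\|_2^2\qquad\mbox{and}\qquad|\na f(\xi)|\le C\|\cM(u)\|_2,
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{T2} and Lemma \ref{Len}, only \eqref{conv} remains to be shown. Under either hypothesis, \eqref{Ein} gives $\cE'\le-c\cD$. Let $\|\cdot\|_\star$ be the norm in $(W^{1,2}(\Om))^\star$. As $u$ is bounded, $A\ge1$ and $\tilde P\le CA$, we have
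\begin{equation}\label{Dc}
 \|u_t\|_\star^2+\|D\na u-u\na v\|_2^2+\|y\|_2^2+\langle y,\tilde P^{-1}Ay\rangle\le C\cD .
\end{equation}
Since $\cE$ is bounded from below, there are $t_j\to\infty$ with $\cD(t_j)\to0$. By Lemma \ref{Lreg} we may assume that $(u,v)(t_j)\to(u^\infty,v^\infty)$ in $C^2(\bom)$. From \eqref{Dc} we get $D\na u^\infty=u^\infty\na v^\infty$ and $A(v^\infty+\ka u^\infty)=Pu^\infty$. Thus the limit is an equilibrium, and $u^\infty$ is a positive multiple of $e^{v^\infty/D}$. Moreover $\cM(u^\infty)=0$ by \eqref{grad}, and $e(t):=\cE(t)-\cJ_\ka(u^\infty)\searrow0$. If $e$ reaches zero, the solution is stationary from then on. So assume that $e>0$.

Apply Lemma \ref{LLS} to $u_*=u^\infty$, with $\sigma<\frac12\min u^\infty$. By compactness of the orbit, there is $\sigma'>0$ such that for $t\ge1$ the inequality $\|u(t)-u^\infty\|_\star\le\sigma'$ implies $\|u(t)-u^\infty\|_\infty\le\sigma$. At such times $u\ge c$ and $\cD\le C$. Then \eqref{grad}, \eqref{Dc} and Poincar\'e's inequality give $\|\cM(u)\|_2\le C\sqrt\cD$, and hence
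\[
 e^{1-\vartheta}\le C\sqrt\cD+C\cD^{1-\vartheta}\le C\sqrt\cD,\qquad-\frac d{dt}e^\vartheta\ge c\sqrt\cD\ge c\|u_t\|_\star .
\]
Choose $j$ so large that $\|u(t_j)-u^\infty\|_\star+c^{-1}e(t_j)^\vartheta<\sigma'$. By continuity, $\|u(t)-u^\infty\|_\star<\sigma'$ for all $t\ge t_j$, and $\int_{t_j}^\infty\|u_t\|_\star<\infty$. So $u(t)\to u^\infty$ in $(W^{1,2}(\Om))^\star$, and by compactness in $C^2(\bom)$. Finally, $w_t+Aw=Pu$ gives $w(t)\to A^{-1}Pu^\infty$ in $L^2(\Om)$. Hence $v(t)\to v^\infty$, again in $C^2(\bom)$.
\end{proof}

\section{Final states for weak anisotropy. Proof of Theorem \ref{T3}}

In this section $\ka\in[0,1]$, and constants do not depend on $\ka$. Let $(u,v)$ be an equilibrium of mass $m$. Testing its first equation by $ue^{-v/D}$ gives $u=\omega e^{v/D}$ with a constant $\omega>0$. As $v\ge0$, we have $\omega\le\min u\le\frac m{|\Om|}$. For
\[
 \Phi:=v+\frac{\ka D}du\qquad\mbox{and}\qquad\Pi:=Du+\frac{\ka D}{2d}u^2
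\]
the relation $u\na v=D\na u$ then yields
\begin{equation}\label{stat}
 -d\Del\Phi=u-v,\qquad A\Phi=bu,\qquad u\na\Phi=\na\Pi,\qquad u\le\omega e^{\Phi/D}.
\end{equation}

\subsection{Planar domains}

Let $n=2$. Put $\vartheta(x):=2\pi$ for $x\in\Om$ and $\vartheta(x):=\pi$ for $x\in\pO$. We use standard properties of the Neumann Green function $G>0$ of $A$, which at the boundary follow by conformal flattening and reflection (cf.~\cite{SS}). It is smooth off the diagonal. For $x,y$ near a given $x_*\in\bom$, and with $\vartheta=\vartheta(x_*)$,
\begin{equation}\label{G}
 \begin{gathered}
 G(x,y)\le\frac1{d\vartheta}\ln\frac1{|x-y|}+C,\qquad G(x,x_*)\ge\frac1{d\vartheta}\ln\frac1{|x-x_*|}-C,\\
 \na_xG(x,x_*)=-\frac{x-x_*}{d\vartheta|x-x_*|^2}+o\Big(\frac1{|x-x_*|}\Big)\qquad\mbox{as }x\to x_* .
 \end{gathered}
\end{equation}
For $\ka=0$, concentrating equilibria have quantized masses. The next lemma shows that for $\ka>0$ the excess over these values is recorded by $\ka\io u^2$.

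\begin{lem}\label{L2D}
Let $\ka_j\ge0$ with $\ka_j\to0$, and let $(u_j,v_j)$ be corresponding equilibria of mass $m$ with $\|u_j\|_\infty\to\infty$. Then along a subsequence, $u_j$ converges weakly-$\star$ to a finite sum $\sum_im_i\del_{x_i}$. With $\vartheta_i:=\vartheta(x_i)$ we have $m_i\ge4dD\vartheta_i$ and
\begin{equation}\label{excess}
 \lim_{j\to\infty}\ka_j\io u_j^2=\sum_i\frac{m_i(m_i-4dD\vartheta_i)}{2D\vartheta_i}\ge2d\,{\rm dist}(m,4\pi dD\,\N).
\end{equation}
\end{lem}
\begin{proof}
{\em Step 1: All mass concentrates.} We follow \cite{BM}. We may assume that $u_j$ converges weakly-$\star$ to a measure $\mathfrak m$, and that $\omega_j\to\omega$. The functions $\Phi_j$ are bounded in each $L^p(\Om)$, $p<\infty$, and converge weakly to $\Phi:=\int G(\cdot,y)d\mathfrak m(y)$. Let $S=\{x_i\}$ be the finite set of points at which $m_i:=\mathfrak m(\{x_i\})\ge2dD\vartheta(x_i)$.

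If $x_*\notin S$, then $b_j\int_{B\cap\Om}u_j\le m'<2dD\vartheta(x_*)$ for a small ball $B$ around $x_*$, some $m'$ and all large $j$. By \eqref{G} and Jensen's inequality, $e^{\Phi_j/D}$ is then bounded in $L^p$ near $x_*$ for some $p>1$. By \eqref{stat} and elliptic regularity, $\Phi_j$ and $u_j$ are bounded near $x_*$. Consequently $S\ne\emptyset$. Furthermore $\Phi_j\to\Phi$ in $C^1_{loc}(\bom\setminus S)$ and in $L^2(\Om)$, and $u_j\to\omega e^{\Phi/D}$ locally uniformly in $\bom\setminus S$.

Near $x_i$ we have $e^{\Phi/D}\ge c|x-x_i|^{-2}$ by \eqref{G}, and this is not integrable. Fatou's lemma forces $\omega=0$. Therefore $\mathfrak m=\sum_im_i\del_{x_i}$ and $\Phi=\sum_im_iG(\cdot,x_i)$, and $\Pi_j\to0$ locally uniformly off $S$.

{\em Step 2: A local Pohozaev identity.} Let $T_j:=\na\Phi_j\otimes\na\Phi_j-\frac12|\na\Phi_j|^2{\rm Id}$. By \eqref{stat}, $b_j\na\Pi_j=\frac12\na\Phi_j^2-d\,\na\cdot T_j$. For smooth vector fields $\Xi$ tangent to $\pO$, this gives
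\begin{equation}\label{poh}
 b_j\io\Pi_j\,\na\cdot\Xi=\frac12\io\Phi_j^2\,\na\cdot\Xi-d\io T_j:\na\Xi .
\end{equation}
Identify $\R^2$ with $\mathbb C$. If $x_i\in\Om$, let $F(x):=x-x_i$. If $x_i\in\pO$, let $F$ be a local conformal map into the upper half-plane which is smooth up to $\pO$, sends $\pO$ to the real axis, and has $F(x_i)=0$. The field $Y:=F/F'$ is holomorphic and tangent to $\pO$ near $x_i$. It satisfies $Y(x)=x-x_i+O(|x-x_i|^2)$ and $\na\cdot Y(x_i)=2$. Since $T_j$ is symmetric and trace-free, $T_j:\na Y=0$.

Take $\Xi=\zeta_rY$, where $r$ is small, $\zeta_r(x)=\zeta(|x-x_i|/r)$, and $\zeta\in C_0^\infty([0,1);[0,1])$ equals $1$ near $0$. The last integrand in \eqref{poh} is then $Y\cdot T_j\na\zeta_r$, which is supported away from $S$. So the right-hand side of \eqref{poh} converges as $j\to\infty$. It follows that $\int_{B_r(x_i)\cap\Om}\Pi_j$ has a finite limit $p_i$, which is independent of small $r$. With $T$ formed from $\Phi$,
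\[
 2p_i=\frac12\io\Phi^2\,\na\cdot(\zeta_rY)-d\io Y\cdot T\na\zeta_r .
\]
As $r\searrow0$, the first term on the right tends to $0$. By \eqref{G}, the second tends to $\frac{d\vartheta_i}2(\frac{m_i}{d\vartheta_i})^2$. Hence
\[
 Dm_i+\frac D{2d}\lim_{j\to\infty}\ka_j\int_{B_r(x_i)\cap\Om}u_j^2=p_i=\frac{m_i^2}{4d\vartheta_i}.
\]
This proves $m_i\ge4dD\vartheta_i$ and the identity in \eqref{excess}. The inequality follows because $\frac{m_i}{2D\vartheta_i}\ge2d$ and $\sum_i4dD\vartheta_i\in4\pi dD\,\N$.
\end{proof}

\subsection{Radial equilibria in higher dimensions}

Let $n\ge3$ and $\Om=B_R(0)$, and write $r=|x|$. We first show that a radial equilibrium can only have low energy if $\ka\io u^2$ is large.

\begin{lem}\label{Lrad}
There is $C_1=C_1(n,R,D,d,m)\ge1$ such that each radial equilibrium of mass $m$ has the following properties.
\begin{itemize}
\item[(a)] For some $r_0\in[0,R]$, $u$ is nonincreasing on $[0,r_0]$ and $u\le C_1\min u$ on $[r_0,R]$.
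\item[(b)] $\cJ_\ka(u)\ge-C_1\big(1+\ka\io u^2\big)$.
\end{itemize}
\end{lem}
\begin{proof}
Both $u$ and $v$ are smooth increasing functions of $\Phi$. So $-d\Del\Phi=f'(\Phi)$ for some smooth $f$, and
\[
 \Big(\frac d2\Phi_r^2+f(\Phi)\Big)_r=-\frac{d(n-1)}r\Phi_r^2 .
\]
Consequently, once $\Phi$ has left the value it takes at a critical point, it cannot return to this value at a larger radius. Let $\Phi$ attain its minimum at $r_0$. Suppose that $\Phi_r(r'')>0$ for some $r''<r_0$, and let $r'\ge0$ be the last critical point before $r''$. Then $\Phi(r'')>\Phi(r')\ge\Phi(r_0)$, so $\Phi$ returns to the value $\Phi(r')$, which is impossible. Hence $\Phi$ and $u$ are nonincreasing on $[0,r_0]$.

Let $I$ be the increasing radial solution of $d\Del I=I$ with $I(0)=1$. From $d\Del\Phi\le\Phi$ we get $(r^{n-1}(I\Phi_r-\Phi I_r))_r\le0$, so $\Phi/I$ is nonincreasing. As $\io\Phi=bm$, this gives $\Phi\le I(R)\Phi(r_0)\le C$ on $[r_0,R]$. By \eqref{stat}, $u\le C\omega\le C\min u$ there. This proves (a).

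Multiplying $A\Phi=bu$ by $x\cdot\na\Phi$ yields
\[
 \frac{d(n-2)}2\io|\na\Phi|^2+\frac n2\io\Phi^2=nb\io\Pi+R|\pO|\Big(\frac12\Phi^2(R)-b\Pi(R)\Big)\le C+C\ka\io u^2 .
\]
Now (b) follows, because $b\io u\Phi=\io(d|\na\Phi|^2+\Phi^2)$ and $\cJ_\ka(u)\ge-D|\Om|-\frac12\io u\Phi$.
\end{proof}

A lower bound on $\ka\io u^2$ would by itself allow the peak to carry only a vanishing fraction of the mass. In fact it forces the peak to absorb all of it.

\begin{lem}\label{Lbes}
For small $\ka>0$, let $(u,v)=(u_\ka^\infty,v_\ka^\infty)$ be radial equilibria of mass $m$ with $\ka\io u^2\ge1$. Then \eqref{profile} holds.
\end{lem}
\begin{proof}
Let $\rho:=\ka u$ and $N:=\max\rho$, so that $N\ge\frac1m$. By Lemma \ref{Lrad}(a), for small $\ka$ we have $N=\rho(0)$ and $\{\rho>\frac1{2m}\}=B_{r_1}(0)$ with some $r_1\in(0,R)$. The complement of this ball contributes at most $\frac12$ to $\ka\io u^2$. Therefore
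\begin{equation}\label{r1}
 N^2r_1^n\ge c\ka .
\end{equation}
By elliptic regularity,
\begin{equation}\label{vsm}
 \|v\|_\infty\le\|\Phi\|_\infty\le C\|u\|_n\le C(N/\ka)^{1-\frac1n}=o(N/\ka)\qquad\mbox{as }\ka\searrow0 .
\end{equation}
We also note that $\Phi-\frac Dd(\rho+d\ln\rho)$ is constant in $\Om$.

{\em Step 1: $N\to\infty$.} Suppose that $N$ stays bounded along a sequence $\ka\searrow0$. Then $\Phi(0)-\Phi(r_1)\le C$. By \eqref{stat} and \eqref{vsm}, eventually $-d\Del\Phi\ge\frac1{4m\ka}$ in $B_{r_1}(0)$, whence $\Phi(0)-\Phi(r_1)\ge cr_1^2/\ka$. So $r_1\le C\sqrt\ka$. Since $n\ge3$, this contradicts \eqref{r1}.

{\em Step 2: The profile.} Let $\Theta_\ka(s):=\frac1N(\rho+d\ln\rho)(\sqrt{\ka D}\,s)$. Considering the cases $\rho\ge1$ and $\rho<1$ separately, we see that
\begin{equation}\label{pos}
 \Big|\frac1N\rho(\sqrt{\ka D}\,s)-(\Theta_\ka(s))_+\Big|\le\frac{1+d\ln N}N\to0 .
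\end{equation}
By \eqref{stat} and \eqref{vsm}, it follows that
\[
 -\Theta_\ka''-\frac{n-1}s\Theta_\ka'=\frac\ka N(u-v)=(\Theta_\ka)_++o(1)
\]
uniformly, with $\Theta_\ka(0)\to1$ and $\Theta_\ka'(0)=0$. The nonlinearity is Lipschitz. So $\Theta_\ka$ converges locally uniformly to the radial solution $\Theta$ of $-\Del\Theta=\Theta_+$ in $\R^n$ with $\Theta(0)=1$. This solution is a multiple of $s^{1-n/2}J_{n/2-1}(s)$ for $s\le j_n$, and it is negative for $s>j_n$. In particular, $\Theta_+$ is a multiple of $\mathcal B$.

{\em Step 3: No mass remains outside.} Fix $s_0>j_n$ and let $r_2:=s_0\sqrt{\ka D}$. As $\Theta(s_0)<0$, we have $\rho(r_2)\le e^{-cN}$ for small $\ka$. Hence $r_1\le r_2$, and \eqref{r1} gives $N\ge c\ka^{-(n-2)/4}$. By Lemma \ref{Lrad}(a),
\[
 \max_{[r_2,R]}u\le C_1u(r_2)\le C_1\ka^{-1}e^{-cN}\to0 .
\]
Together with \eqref{pos}, this shows that $m=(\ka D)^{n/2}u(0)\big(\int_{\R^n}\Theta_++o(1)\big)+o(1)$. So $(\ka D)^{n/2}u(0)\to m/\int_{\R^n}\Theta_+$, and \eqref{profile} follows.
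\end{proof}

\subsection{Conclusion}

The Lyapunov functional now links these statements to the initial data.

\begin{proof}[Proof of Theorem \ref{T3}]
The function $t\mapsto\cF_\ka(u,v)$ is continuous at $t=0$ by Lemma \ref{Lloc}, and $\cF_\ka=\cJ_\ka$ at equilibria. As $P\ge1$, Theorem \ref{T1} gives
\[
 \cJ_\ka(u_\ka^\infty)\le\cF_\ka(u_0,v_0)\le\cF_0(u_0,v_0+\ka u_0)+\frac\ka2\io u_0^2 .
\]
Therefore
\begin{equation}\label{lowen}
 \limsup_{\ka\searrow0}\cJ_\ka(u_\ka^\infty)\le-L .
\end{equation}

In case (i), Lemma \ref{L2D} with $\ka_j=0$ shows that the equilibria of \eqref{KS} with mass $m$ are uniformly bounded. Choose $L$ such that $\cJ_0>-L$ on all of them. Suppose that $u_\ka^\infty$ were bounded along a sequence $\ka\searrow0$. By \eqref{stat} and elliptic regularity, a subsequence would converge uniformly to such an equilibrium, contrary to \eqref{lowen}. So $\|u_\ka^\infty\|_\infty\to\infty$. Lemma \ref{L2D} now gives the asserted concentration, and also
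\[
 \liminf_{\ka\searrow0}\ka\|u_\ka^\infty\|_\infty\ge\frac{2d}m\,{\rm dist}(m,4\pi dD\,\N)>0 .
\]

In case (ii), the solutions are radial by uniqueness. Take $L:=2C_1+1$. Then \eqref{lowen} and Lemma \ref{Lrad}(b) imply $\ka\io(u_\ka^\infty)^2\ge1$ for small $\ka$, and Lemma \ref{Lbes} gives \eqref{profile}.

In both cases this proves the lower bound in \eqref{two} for small $\ka$. For the remaining $\ka$ it follows from $\|u_\ka^\infty\|_\infty\ge\frac m{|\Om|}$. The upper bound is Theorem \ref{T2}.

Admissible data are obtained by the usual constructions (cf.~\cite{HW,W10}). In case (i), let $x_0\in\pO$ and
\[
 v_0(x):=2D\ln\frac{({\rm diam}\,\Om)^2+\eps^2}{|x-x_0|^2+\eps^2},\qquad u_0:=\frac{me^{v_0/D}}{\io e^{v_0/D}} .
\]
Then $\cF_0(u_0,v_0)=2D(4\pi dD-m)\ln\frac1\eps+O(1)$ as $\eps\searrow0$. In case (ii), take a radial $0\le\phi\in C_0^\infty(B_R(0))$ of mass $m$, and let $u_0:=\eps^{-n}\phi(\cdot/\eps)$ and $v_0:=\eps^{-1/2}\phi(\cdot/\eps)$. Then $\cF_0(u_0,v_0)\le C+C\ln\frac1\eps-c\eps^{-1/2}$. Both expressions tend to $-\infty$.
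\end{proof}

\section{The threshold for homogenization. Proof of Theorem \ref{T4}}

If $\ka D\lambda_1\ge1$, there is a second nonlocal functional. It is quadratic and needs no relation between $D$ and $d$. Recall that a hat denotes subtraction of the mean value.

\begin{lem}\label{Lq}
Let $\ka D\lambda_1\ge1$. On functions with mean zero, let $B:=-\ka D\Del-1\ge0$ and $Q:=(B+\ka A)^{-1}$. Then
\[
 \frac12\frac d{dt}\Big\{\|\hat v\|_2^2+\langle\hat w,Q\hat w\rangle\Big\}+\ka\io u|\na v|^2+\|\hat v\|_2^2\le0\qquad\mbox{for all }t>0 .
\]
\end{lem}
\begin{proof}
The signal equation gives
\[
 \frac12\frac d{dt}\|\hat v\|_2^2=-\langle\hat v,A\hat v\rangle-\ka\io u|\na v|^2+\langle\hat u,\hat v\rangle .
\]
By \eqref{w}, $\hat w_t=-A\hat v-B\hat u$. Since $Q(B+\ka A)$ is the identity,
\[
 \frac12\frac d{dt}\langle\hat w,Q\hat w\rangle=-\big\langle Q(\hat v+\ka\hat u),A\hat v+B\hat u\big\rangle
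 =-\langle\hat v,QA\hat v\rangle-\langle\hat u,\hat v\rangle-\ka\langle\hat u,QB\hat u\rangle .
\]
On adding these, the mixed terms cancel. The claim follows because $A\ge1$, $QA\ge0$ and $QB\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\ka D\lambda_1\ge1$. By Theorem \ref{T2}, $S:=\sup u$ is finite. The first equation in \eqref{0} yields
\[
 \frac d{dt}\|\hat u\|_2^2+D\lambda_1\|\hat u\|_2^2\le\frac SD\io u|\na v|^2 .
\]
As $Q$ is bounded, Lemma \ref{Lq} shows that $z:=\|\hat v\|_2^2+\langle\hat w,Q\hat w\rangle+\frac{\ka D}S\|\hat u\|_2^2$ satisfies $z'\le-cz$. Moreover, $\io v-m=(\io v_0-m)e^{-t}$. So both components converge exponentially in $L^2(\Om)$. Interpolation with Lemma \ref{Lreg} gives exponential convergence in $C^2(\bom)$.

Now let $\ka D\lambda_1<1$, and assume \eqref{unst}. Since $A^{-1}$ is compact, for each $\eta>0$ we have $\langle u,A^{-1}u\rangle\le\eta\|u\|_2^2+C(\eta)\|u\|_1^2$. So $\cJ_\ka$ is coercive and weakly lower semicontinuous on the set of nonnegative functions in $L^2(\Om)$ with mass $m$. It thus has a minimizer $u$ in this set. The second variation at $\frac m{|\Om|}$, in the direction of a normalized eigenfunction for $\lambda_1$, equals
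\[
 \frac{D|\Om|}m+\frac{\ka D}d-\frac b{1+d\lambda_1}=\frac{D|\Om|}m-\frac{1-\ka D\lambda_1}{1+d\lambda_1}<0 .
\]
Hence $u$ is not constant.

Put $\Phi:=bA^{-1}u$. The nonlocal part of $\cJ_\ka$ is concave, so $u$ also minimizes the strictly convex functional $f\mapsto\io(H(f)-\Phi f)$ on the same set. The map $H':(0,\infty)\to\R$ is bijective with a smooth Lipschitz inverse. Therefore $u=(H')^{-1}(\Phi+c_0)$, with $c_0\in\R$ determined by the mass. By elliptic bootstrapping, $u$ is smooth and positive in $\bom$, with $\partial_\nu u=0$.

The function $v:=\Phi-\frac{\ka D}du$ differs from $D\ln u$ by a constant. Thus $D\na u=u\na v$ and $\na\cdot((d+\ka u)\na v)=d\Del\Phi=v-u$. By the maximum principle, $v\ge0$. So $(u,v)$ is a nonconstant equilibrium of mass $m$.
\end{proof}

\end{document}
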